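\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\kk{\Bbbk}
\newcommand\QQ{\mathbb Q}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\XX{\mathfrak X}
\newcommand\up{\mathord\uparrow}
\newcommand\dn{\mathord\downarrow}
\newcommand\into{\hookrightarrow}
\newcommand\onto{\twoheadrightarrow}
\renewcommand\phi{\varphi}
\DeclareMathOperator\im{im}
\DeclareMathOperator\coker{coker}

\begin{document}

\title[The syzygy theorem for poset modules]
      {The syzygy theorem for poset modules:\\a proof by one block matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

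\begin{abstract}
Miller's syzygy theorem characterizes tame modules over an arbitrary
poset by finite encodings, fringe presentations, and resolutions by
upset or downset modules.  A short proof is given using only linear
algebra.  The maps between the constant regions of a tame module,
arranged in a block matrix, already form a fringe presentation.  Read
over a Boolean lattice, the same matrix gives a finite encoding, and
iterating the construction there gives functorial resolutions.  The
argument covers morphisms and preserves semialgebraic, piecewise
linear, and subanalytic structure.  Examples show that these geometric
assertions need a hypothesis on the poset that the original statement
omits.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s:intro}

\subsection*{Overview}

A module over a poset is tame if its vector spaces have finite
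dimension and the poset splits into finitely many regions so that each
structure map depends only on the regions where it starts and ends.
Miller introduced this condition as a substitute for finite generation
in multiparameter persistence.  His syzygy theorem
\cite[Theorem~7.12]{Mil19}, published as \cite[Theorem~6.12]{Mil25},
says that it is equivalent to being pulled back from a finite poset,
and also to having a finite presentation or resolution by upset or
downset modules.

The difficulty is that the regions need not form a poset.  Two regions
can each have points below the other, and the maps $\phi_{JI}: M_I \to
M_J$ between the vector spaces of the regions need not compose
correctly.  The observation behind this paper is that neither defect
has to be repaired.  Write $\up I$ and $\dn I$ for the upset and
downset generated by a region~$I$.  Then the module is the image of
$$
  (\phi_{JI}):\ \bigoplus_I M_I \otimes \kk[\up I] \longrightarrow
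  \bigoplus_J M_J \otimes \kk[\dn J].
$$
Since every matrix defines a homomorphism from upset modules to
downset modules, this description of the module moves to a finite
poset with no relations to check.

The proof consists of Lemma~\ref{l:atoms}, Proposition~\ref{p:matrix},
Theorem~\ref{t:encoding}, and Proposition~\ref{p:finite}, which are
assembled in Theorem~\ref{t:syzygy}.  It quotes no other results.

\subsection{Fringe presentation before encoding}

The original proof, which appears to be the only earlier one, reaches
fringe presentations last.  It begins by sorting the points of the
poset according to which of the sets $\up I$ and $\dn I$ contain them.
It shows that the resulting ``uptight'' regions are again constant,
that comparability among them is acyclic, and that the module descends
to the transitive closure \cite[\S4]{Mil19}.  The same sorting is used
here, and that idea is Miller's.  Putting the fringe presentation
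first makes the three verifications unnecessary.  In particular, maps
along different paths of regions never have to be compared.  For
comparisons of this kind, starting from a different hypothesis
over~$\RR^2$, see Li and \"Ozayd\i n \cite{LO24}.

The closest precedent for the matrix is the associated flat-injective
presentation of Grimpen and Stefanou \cite[\S3.4 and \S4]{GS24}, which
for a finitely supported $\ZZ^n$-module is the matrix of all structure
maps.  That is the case where the regions are single points.  The new
point is that the formula survives when points are replaced by
arbitrary constant regions, and that this yields the encoding.

\subsection{Resolution over the encoding poset}

To get resolutions, \cite[\S\S6--7]{Mil19} embeds the encoding poset
in~$\ZZ^n$, extends the module by a Kan extension, and invokes a
syzygy theorem for finitely determined modules.  That theorem rests on
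graded injective resolutions, \v Cech hulls, and Matlis duality.  Here
the module is resolved over the finite poset itself.  No novelty is
claimed for that resolution: it is dual to Godement's canonical
resolution \cite{God58}, and its finiteness is standard for incidence
algebras (see \cite{Mit72}).  The few lines of proof are included.
Because all of the constructions are functorial, lifting morphisms
takes no further work.

\subsection{Geometric structure}

The geometric versions of the theorem are proved simultaneously with
the plain one by confining all subsets to a Boolean algebra, as with
Miller's class~$\XX$ and the encoding structures of Waas \cite{Waa24}.
One correction to the statement is unavoidable.  In \cite{Mil19} these
versions are asserted over every subposet~$Q$ of an ordered real
vector space, where a subset of~$Q$ counts as semialgebraic, say, if
it is the intersection of~$Q$ with a semialgebraic set.  In that
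generality they are false (Examples~\ref{e:dense} and~\ref{e:pell}).
They hold whenever $Q$ and the positive cone are themselves of the
type in question (Proposition~\ref{p:geometry}), so in particular when
$Q$ is the whole vector space ordered by such a cone.

\section{Tame modules and their presentations}\label{s:defs}

Fix a field~$\kk$ and a poset~$Q$.  A \emph{$Q$-module} $M$ consists
of $\kk$-vector spaces $M_q$ for $q \in Q$ and functorial
\emph{structure maps} $M_q \to M_{q'}$ for $q \preceq q'$.  Every
$M_q$ is assumed to have finite dimension.  This loses nothing, as it
is part of tameness and follows from each of the other conditions in
the syzygy theorem.  The \emph{support} of~$M$ is $\{q \mid M_q \neq
0\}$.  Definitions~\ref{d:tame}--\ref{d:presentations} are those of
\cite{Mil19}.

\subsection{Subdivisions and encodings}

\begin{defn}\label{d:tame}
A \emph{constant subdivision subordinate to}~$M$ is a partition of~$Q$
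into \emph{regions}~$I$, with vector spaces~$M_I$ and identifications
$M_i = M_I$ for $i \in I$, under which the structure map $M_i \to M_j$
depends only on the regions containing $i$ and~$j$.  The module is
\emph{tame} if it has such a subdivision with finitely many regions.

A subdivision subordinate to $M$ and~$N$ is \emph{subordinate to} a
homomorphism $f: M \to N$ if $f_i$ is the same map $f_I: M_I \to N_I$
for all $i \in I$.  If some finite subdivision is subordinate to~$f$,
then $f$ is \emph{tame}.
\end{defn}

\begin{defn}\label{d:encoding}
The \emph{pullback} of a $P$-module~$H$ along an order-preserving map
$\pi: Q \to P$ is the $Q$-module with $(\pi^*H)_q = H_{\pi(q)}$.  If
$M \cong \pi^*H$ for some~$H$, then $\pi$ is an \emph{encoding}
of~$M$, or is \emph{subordinate to}~$M$.  It is \emph{finite} if
$P$~is.
\end{defn}

Pullback is exact.  The nonempty fibers of~$\pi$ form a constant
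subdivision subordinate to every module and homomorphism pulled back
along~$\pi$.

\subsection{Indicator modules}

For $S \subseteq Q$, let $\up S$ be the set of elements that are
$\succeq$ some element of~$S$, and define $\dn S$ dually.  Thus $S$ is
an \emph{upset} if $S = \up S$ and a \emph{downset} if $S = \dn S$.

\begin{defn}\label{d:indicator}
For a vector space~$W$ and an upset or downset~$S$, the module $W[S]$
is $W$ on~$S$, with identity structure maps there, and $0$ elsewhere.
The modules $\kk[S]$ are \emph{upset} or \emph{downset modules},
collectively \emph{indicator modules}, and $S$ is the \emph{label}
of~$\kk[S]$.  A homomorphism between direct sums of indicator modules
is \emph{connected} if each component $\kk[S] \to \kk[S']$ acts by a
single scalar throughout $S \cap S'$.
\end{defn}

\begin{defn}\label{d:presentations}
Let the letters $F$ and~$E$ denote direct sums of upset modules and of
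downset modules, respectively, and let all arrows below be connected.
For a $Q$-module~$M$,
\begin{itemize}
\item a \emph{fringe presentation} is a map $F \to E$ with image~$M$;
\item an \emph{upset presentation} is a map $F_1 \to F_0$ with
cokernel~$M$;
\item a \emph{downset copresentation} is a map $E^0 \to E^1$ with
kernel~$M$;
\item an \emph{upset resolution} is an exact sequence $\cdots \to F_1
\to F_0$ that ends with an upset presentation;
\item a \emph{downset resolution} is an exact sequence $E^0 \to E^1
\to \cdots$ that begins with a downset copresentation.
\end{itemize}
Each of these is \emph{finite} if it has finitely many summands in
total.  It \emph{dominates} a constant subdivision or encoding of~$M$
if the latter is subordinate to every summand.
\end{defn}

\begin{example}\label{e:any}
A basis of~$W$ makes $W[S]$ a direct sum of indicator modules.  For an
upset~$U$ and a downset~$D$, every linear map $W \to W'$ induces a
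homomorphism
$$
  W[U] \into W[Q] \to W'[Q] \onto W'[D],
$$
which is connected for any choice of bases.
\end{example}

\subsection{Classes of subsets}

Fix a Boolean algebra~$\XX$ of subsets of~$Q$.  For the syzygy theorem
without geometric structure, let $\XX$ consist of all subsets; the
conditions in the next definition then impose nothing further.

\begin{defn}\label{d:class}
A finite subdivision, encoding, presentation, or resolution is
\emph{of class~$\XX$} if its regions, fibers, or labels lie in~$\XX$.
A tame homomorphism is \emph{of class~$\XX$} if a finite subdivision
of class~$\XX$ is subordinate to it.  The algebra $\XX$ is
\emph{adapted} to~$M$ if $\up S$ and $\dn S$ lie in~$\XX$ for every $S
\in \XX$ contained in the support of~$M$.
\end{defn}

\begin{lemma}\label{l:atoms}
Let $g: X \to Y$ be a connected homomorphism between finite direct
sums of indicator modules with labels in~$\XX$.  Its kernel, image,
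and cokernel have finite constant subdivisions of class~$\XX$.
\end{lemma}
\begin{proof}
Put two points in the same region if they lie in the same labels.
This finite partition has regions in~$\XX$.  It is subordinate to each
summand, hence to $X$ and~$Y$, and it is subordinate to~$g$ because
$g$ is connected.  On a region~$I$ the kernel, image, and cokernel are
therefore $\ker g_I$, $\im g_I$, and $\coker g_I$.  Their structure
maps are induced by those of $X$ and~$Y$, so they depend only on the
regions.
\end{proof}

\section{Fringe presentation from a constant subdivision}\label{s:fringe}

Fix a finite constant subdivision subordinate to~$M$.

\begin{defn}\label{d:matrix}
For regions $I$ and~$J$, let $\phi_{JI}: M_I \to M_J$ be the common
value of the structure maps for $i \preceq j$ with $i \in I$ and $j
\in J$.  If there is no such pair, set $\phi_{JI} = 0$.
\end{defn}

Each $\phi_{II}$ is the identity, and functoriality of~$M$ says that
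\begin{equation}\label{eq:chain}
  \phi_{JK}\,\phi_{KI} = \phi_{JI}
  \quad\text{if } i \preceq k \preceq j
  \text{ for some } i \in I,\ k \in K,\ j \in J.
\end{equation}
If the subdivision is subordinate to $f: M \to N$, then
\begin{equation}\label{eq:natural}
  f_J\,\phi^M_{JI} = \phi^N_{JI}\,f_I
  \quad\text{for all regions } I \text{ and } J,
\end{equation}
since either both sides vanish or the equation says that $f$ commutes
with a structure map.

\begin{prop}\label{p:matrix}
There are homomorphisms
$$
  F = \bigoplus_I M_I[\up I]
  \ \overset{\alpha}{\onto}\ M\ \overset{\beta}{\into}\
  \bigoplus_J M_J[\dn J] = E,
$$
surjective and injective as shown, whose composite is given by the
block matrix $\phi = (\phi_{JI})$.  Hence $\phi$ is a finite fringe
presentation of~$M$.  If the subdivision is subordinate to $f: M \to
N$, then $f$ and the diagonal maps $\bigoplus_I f_I$ commute with
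$\alpha$ and~$\beta$.
\end{prop}
\begin{proof}
Let $q$ lie in the region~$K$.  Define $\alpha_q$ to be $\phi_{KI}$ on
the summand $M_I$ of~$F_q$, and define $\beta_q$ to have component
$\phi_{JK}$ in the summand $M_J$ of~$E_q$.  Since $q \in \up K \cap
\dn K$ and $\phi_{KK}$ is the identity, $\alpha_q$ is surjective and
$\beta_q$ is injective.

Now let $q \preceq q' \in K'$ and apply \eqref{eq:chain} three times,
with $i \in I$ and $j \in J$.
\begin{itemize}
\item If $q \in \up I$, then a chain $i \preceq q \preceq q'$ gives
$\phi_{K'K}\phi_{KI} = \phi_{K'I}$.  So $\alpha$ is a homomorphism.
\item If $q' \in \dn J$, then a chain $q \preceq q' \preceq j$ gives
$\phi_{JK'}\phi_{K'K} = \phi_{JK}$.  So $\beta$ is a homomorphism.
\item If $q \in \up I \cap \dn J$, then a chain $i \preceq q \preceq
j$ gives $\phi_{JK}\phi_{KI} = \phi_{JI}$.  So $\beta\alpha = \phi$.
\end{itemize}
The map $\phi$ is connected by Example~\ref{e:any}.  The claim
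about~$f$ is \eqref{eq:natural}.
\end{proof}

\begin{example}\label{e:origin}
Over $\RR^2$, let $M$ be the direct sum of a copy of~$\kk$ at the
origin and $\kk[\RR^2]$, as in \cite[Example~4.4]{Mil19}.  The
origin~$O$ and its complement~$C$ are constant regions, and each has
points below the other.  The composite $\phi_{OC}\phi_{CO}$ has
rank~$1$, so it differs from $\phi_{OO}$; thus \eqref{eq:chain} does
require a chain.  Listing $O$ first,
$$
  \phi = \left[\begin{array}{cc|c}
  1&0&0\\ 0&1&1\\ \hline 0&1&1
  \end{array}\right].
$$
At the origin the whole matrix is present, and it has rank~$2$.
Strictly above the origin only the last row is present, strictly below
only the last column, and elsewhere only the lower right entry.  Each
of these has rank~$1$.
\end{example}

\section{Encoding by a Boolean lattice}\label{s:encoding}

As in the example, $M_q$ is always the image of a submatrix of~$\phi$.
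Recording which columns and rows occur gives the encoding.

\begin{thm}\label{t:encoding}
Fix a finite constant subdivision subordinate to~$M$ and a set~$R$ of
regions that covers the support of~$M$.  Let $P$ be the set of pairs
of subsets of~$R$, with $(A,B) \preceq (A',B')$ if $A \subseteq A'$
and $B \supseteq B'$.  Then
$$
  \pi: Q \to P, \qquad
  q \mapsto \bigl(\{I \in R \mid q \in \up I\},\
                  \{J \in R \mid q \in \dn J\}\bigr)
$$
is a finite encoding of~$M$.  If the subdivision is subordinate to $f:
M \to N$ and $R$ covers both supports, then $f$ is the pullback of a
homomorphism~$\tilde f$ of $P$-modules.  For a fixed subdivision and
fixed~$R$, the assignment $f \mapsto \tilde f$ is an additive functor.
\end{thm}
\begin{proof}
The map $\pi$ preserves order.  In~$P$, the upset $U_I = \{(A,B) \mid
I \in A\}$ has preimage~$\up I$, and the downset $D_J = \{(A,B) \mid J
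\in B\}$ has preimage~$\dn J$.  By Example~\ref{e:any}, the blocks
$\phi_{JI}$ define a homomorphism of $P$-modules
$$
  \tilde\phi:\ \bigoplus_{I \in R} M_I[U_I] \longrightarrow
  \bigoplus_{J \in R} M_J[D_J].
$$
It pulls back to~$\phi$, as $M_I = 0$ for $I \notin R$.  Therefore
$\pi^*(\im\tilde\phi) = \im\phi$, which $\beta$ identifies with~$M$ by
Proposition~\ref{p:matrix}.

By \eqref{eq:natural} the diagonal maps $\bigoplus_I f_I$ commute
with~$\tilde\phi$.  They induce $\tilde f: \im\tilde\phi^M \to
\im\tilde\phi^N$, compatibly with sums and composition.  This pulls
back to~$f$ because the diagonal map commutes with~$\beta$.
\end{proof}

\begin{remark}\label{r:uptight}
When $R$ consists of all regions, the nonempty fibers of~$\pi$ are
Miller's uptight regions, and $\pi$ factors through his uptight poset.
So that poset encodes~$M$ as well, as asserted in
\cite[Theorem~4.22]{Mil19}.
\end{remark}

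\section{Resolutions and the syzygy theorem}\label{s:syzygy}

\subsection{Modules over finite posets}

\begin{prop}\label{p:finite}
Every module~$H$ over a finite poset~$P$ has a finite fringe
presentation, a finite upset resolution, and a finite downset
resolution, each given by an additive functor of~$H$.
\end{prop}
\begin{proof}
The partition of~$P$ into points is subordinate to all modules and
homomorphisms.  Proposition~\ref{p:matrix} therefore supplies the
fringe presentation, along with a natural surjection
$$
  \alpha: F(H) = \bigoplus_{p \in P} H_p[\up p] \onto H.
$$
Let $\Omega H = \ker\alpha$.  The \emph{height} of~$p$ is the largest
$d$ for which there is a chain $p_0 \prec \dots \prec p_d = p$.
Suppose $H$ vanishes at all heights less than~$d$.  If $p$ has height
at most~$d$, then $F(H)_p = \bigoplus_{p' \preceq p} H_{p'} = H_p$ and
$\alpha_p$ is the identity, so $(\Omega H)_p = 0$.  By induction,
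$\Omega^d H$ vanishes at all heights less than~$d$ for every~$H$, so
it is zero for $d \geq |P|$.  Splicing the sequences
$$
  0 \to \Omega^{d+1}H \to F(\Omega^d H) \to \Omega^d H \to 0
$$
yields a finite resolution.  Its differentials are connected, because
a homomorphism $\kk[\up p] \to \kk[\up p'] \subseteq \kk[P]$ acts in
every degree of $\up p$ by the same scalar as in degree~$p$.

For the downset resolution, apply this to the degreewise dual of~$H$,
which is a module over the opposite poset, and dualize back.  Duality
is exact, exchanges upset modules over the opposite poset with downset
modules over~$P$, and preserves connectedness.
\end{proof}

\subsection{Modules over arbitrary posets}

\begin{thm}[Syzygy theorem]\label{t:syzygy}
Fix a module~$M$ over a poset~$Q$ and a Boolean algebra~$\XX$ adapted
to~$M$, such as the algebra of all subsets of~$Q$.  With every object
understood to be of class~$\XX$, if $M$ has one of the following then
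it has them all:
\begin{enumerate}
\item\label{i:sub} a finite constant subdivision (so $M$ is tame);
\item\label{i:enc} a finite encoding;
\item\label{i:fringe} a finite fringe presentation;
\item a finite upset presentation;
\item a finite downset copresentation;
\item a finite upset resolution;
\item\label{i:down} a finite downset resolution.
\end{enumerate}
In that case, still with every object of class~$\XX$, the following
hold.
\begin{enumerate}\setcounter{enumi}{7}
\item\label{i:dom} Given any finite encoding of~$M$, its fibers serve
for item~\ref{i:sub}, and items \ref{i:fringe}--\ref{i:down} can be
chosen to dominate it.
\item\label{i:subenc} Given finitely many indicator modules with
labels in~$\XX$, some finite encoding of~$M$ is subordinate to all of
them.  Hence any given object as in items
\ref{i:fringe}--\ref{i:down} dominates a finite encoding of~$M$.
\item\label{i:subsub} Item~\ref{i:subenc} holds with constant
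subdivisions in place of encodings.
\end{enumerate}
Finally, if $\XX$ is also adapted to~$N$, then every tame homomorphism
$f: M \to N$ of class~$\XX$ lifts to a morphism of presentations or
resolutions of each kind in items \ref{i:fringe}--\ref{i:down}, all of
whose maps are tame and of class~$\XX$.
\end{thm}
\begin{proof}
Assume item~\ref{i:sub}.  Apply Theorem~\ref{t:encoding} with $R$ the
set of regions where $M$ is nonzero.  The fibers of~$\pi$ are Boolean
combinations of the sets $\up I$ and $\dn I$ for $I \in R$, which lie
in~$\XX$ because $\XX$ is adapted to~$M$.  This proves
item~\ref{i:enc}.

Given any encoding $M \cong \pi^*H$ as in item~\ref{i:enc}, pull back
the fringe presentation and resolutions of~$H$ from
Proposition~\ref{p:finite}.  Pullback preserves exactness and
connectedness.  It takes $\kk[S]$ to $\kk[\pi^{-1}S]$, whose label is
an upset or downset along with~$S$ and is a finite union of fibers.
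The first differentials of the resolutions are a presentation and a
copresentation.  This proves items \ref{i:fringe}--\ref{i:down}
and~\ref{i:dom}.

Each of items \ref{i:fringe}--\ref{i:down} expresses $M$ as the
kernel, image, or cokernel of a connected homomorphism, so it implies
item~\ref{i:sub} by Lemma~\ref{l:atoms}.

Item~\ref{i:subenc} uses the usual product of encodings, as in
\cite[\S4.5]{Mil19} or \cite[\S2]{Waa24}.  An indicator module
$\kk[S]$ is encoded by a map $Q \to \{0 \prec 1\}$, namely the
characteristic function of~$S$ or of its complement, whichever is an
upset.  Combine the $m$ given such maps with an encoding $Q \to P$
of~$M$ to get $Q \to P \times \{0,1\}^m$.  Each of the modules is
pulled back from one factor, and hence from the product.  The fibers
lie in~$\XX$, and they also give item~\ref{i:subsub}.

For the last claim, take a finite subdivision of class~$\XX$
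subordinate to~$f$, and let $R$ be the set of regions where $M$ or~$N$
is nonzero.  Theorem~\ref{t:encoding} gives $f = \pi^*\tilde f$, with
$\pi$ of class~$\XX$ as before.  Apply the functors of
Proposition~\ref{p:finite} to~$\tilde f$ and pull back.  The resulting
maps lift~$f$, and the fibers of~$\pi$ are subordinate to all of them.
\end{proof}

\begin{remark}\label{r:compare}
The wording differs from \cite[Theorem~7.12]{Mil19} in two small ways.
\begin{enumerate}
\item There, a presentation or resolution has class~$\XX$ if it
dominates a subdivision of class~$\XX$.  This agrees with
Definition~\ref{d:class}: domination makes each label a union of
regions, and the converse is item~\ref{i:subsub}.
\item There, the object given in items \ref{i:subenc}
and~\ref{i:subsub} may itself be an encoding or a subdivision.  What
is then produced is the object itself, or the fibers of the encoding,
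or the uptight encoding of the subdivision.  The last two are supplied
here by item~\ref{i:dom} and Remark~\ref{r:uptight}.  One cannot ask
for the fibers to refine a given subdivision: fibers are order-convex,
so no finite encoding of $\kk[\ZZ]$ refines the subdivision of~$\ZZ$
by parity.
\end{enumerate}
\end{remark}

\subsection{Complexes}

The applications to constructible sheaves in \cite[\S8]{Mil19} use
resolutions of complexes.  These come from the same two functors.

\begin{cor}\label{c:complexes}
Let $M^\bullet$ be a bounded complex with $\XX$ adapted to each term.
Suppose that one finite constant subdivision of class~$\XX$, with one
choice of identifications for each term, is subordinate to all of the
differentials.  Then $M^\bullet$ is pulled back along a finite
encoding of class~$\XX$.  For any such encoding, there are
quasi-isomorphisms $F^\bullet \to M^\bullet \to E^\bullet$, where
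$F^\bullet$ and $E^\bullet$ are finite complexes of upset and of
downset modules that have connected differentials and dominate the
encoding.
\end{cor}
\begin{proof}
Theorem~\ref{t:encoding}, with $R$ the set of regions where some term
is nonzero, gives $M^\bullet \cong \pi^*H^\bullet$ for a
complex~$H^\bullet$.  The resolution functors of
Proposition~\ref{p:finite} turn $H^\bullet$ into bounded double
complexes that resolve it term by term.  Pull back their total
complexes.
\end{proof}

\section{Geometric hypotheses}\label{s:geometry}

Let $Q$ be a subposet of a real vector space~$V$ of finite dimension,
ordered by a positive cone~$V_+$, so $v \preceq w$ means $w - v \in
V_+$.  A set is \emph{piecewise linear (PL)} if it is a finite union
of \emph{polyhedra}, meaning finite intersections of open or closed
half-spaces.

\subsection{Adapted classes}

Semialgebraic, PL, and subanalytic subsets of~$V$ each form a Boolean
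algebra.  Linear maps take semialgebraic sets to semialgebraic sets
and PL sets to PL sets \cite[Chapters~1--2]{vdD98}.  They take a
subanalytic set to a subanalytic set if they are proper on its closure
\cite[\S8.2]{KS90}.  These facts enter just as in
\cite[Proposition~2.18]{Mil19}, and the conditions on~$V_+$ in the
first three items below are those of \cite[Theorem~4.22]{Mil19}.

\begin{prop}\label{p:geometry}
The algebra $\XX$ is adapted to~$M$, so Theorem~\ref{t:syzygy}
applies, if $\XX$ is
\begin{enumerate}
\item the semialgebraic subsets of~$Q$, where $Q$ and $V_+$ are
semialgebraic;
\item the PL subsets of~$Q$, where $Q$ and $V_+$ are PL;
\item\label{i:suban} the subanalytic subsets of~$V$ contained in~$Q$,
where $Q$ and $V_+$ are subanalytic and $M$ has bounded support;
\item\label{i:X} any Boolean algebra closed under negation and under
Minkowski sum with the positive cone inside of~$Q$, meaning $S \mapsto
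(S + V_+) \cap Q$; or
\item\label{i:rational} the intersections of $Q = \QQ^n$ with PL
subsets of $V = \RR^n$, where $V_+$ is a rational polyhedron.
\end{enumerate}
\end{prop}
\begin{proof}
The sets $\up S$ and $\dn S$ are $(S \pm V_+) \cap Q$, and $S \pm V_+$
is the image of $S \times V_+$ under $(s,v) \mapsto s \pm v$.  This
map is proper on the closure of $S \times V_+$ when $S$ is bounded.
That proves the first three items.  In item~\ref{i:X}, use $\dn S =
-\up(-S)$.

For item~\ref{i:rational}, it suffices to treat $S = T \cap \QQ^n$
with $T$ a relatively open polyhedron.  Intersecting $T$ with the
affine span~$L$ of~$S$, assume that $T$ is open in the rational affine
subspace~$L$.  For $q \in \QQ^n$, the polyhedron $(q \mp V_+) \cap L$
is rational, so its rational points are dense in it.  Hence it
meets~$T$ only if it meets~$S$.  Therefore $\up S$ and $\dn S$ equal
$(T \pm V_+) \cap \QQ^n$.
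\end{proof}

\begin{remark}
In case~\ref{i:suban}, Theorem~\ref{t:syzygy} includes its
item~\ref{i:subenc}, which \cite{Mil19} excludes for subanalytic
modules.  To lift a homomorphism in this case, its source and target
are both taken to have bounded support.
\end{remark}

\subsection{Arbitrary subposets}

A \emph{trace} is the intersection of a subset of~$V$ with~$Q$.  If
the geometric classes are defined by traces on an arbitrary~$Q$, as in
\cite[Remark~2.17]{Mil19}, then item~\ref{i:sub} of the syzygy theorem
need not imply item~\ref{i:enc}.

Both examples below use an antichain $S \subseteq Q$ and the
module~$M$ that is $\kk$ on~$S$ and $0$ elsewhere.  The set $S$ and
its complement form a constant subdivision.  Every encoding~$\pi$
of~$M$ satisfies
\begin{equation}\label{eq:separate}
  \pi(z) \neq \pi(y)
  \quad\text{whenever } z \prec x \prec y \text{ with } x \in S,
\end{equation}
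for otherwise $\pi(x) = \pi(y)$, although $M_x = \kk$ and $M_y = 0$.
Order $V = \RR^4$ componentwise, and abbreviate $(a,b,c,-c)$ to
$(a,b,c) \in \RR^3$.  Two such points are comparable only if they have
the same coordinate~$c$.

\begin{example}\label{e:dense}
Choose a dense set~$\Gamma$ of points $(a,c)$ in the unit square, no
two with the same~$c$.  Let
$$
  S = \{(a,a,c) \mid (a,c) \in \Gamma\}
  \quad\text{and}\quad
  Q = S \cup \{(a,b,c) \mid a < b\}.
$$
Then $M$ has bounded support, and its two regions are the traces of a
plane and a half-space.  Suppose the fibers of a finite encoding are
traces of subanalytic sets.  There is a locally finite triangulation
of~$\RR^3$ in which each open simplex is contained in or disjoint from
each of these sets, the plane $a = b$, and the half-space $a < b$
\cite[Proposition~8.2.5]{KS90}.  By density, some $x = (a,a,c) \in S$
lies in an open triangle of the plane.  All points of the open
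half-space near~$x$ then lie in one open tetrahedron, and hence in one
fiber.  For small $\varepsilon > 0$, the points $z =
(a-\varepsilon,a,c)$ and $y = (a,a+\varepsilon,c)$ contradict
\eqref{eq:separate}.  As PL and semialgebraic sets are subanalytic,
all three geometric versions fail over this poset.
\end{example}

\begin{example}\label{e:pell}
The semialgebraic version with traces fails even for $Q = \ZZ^4$.  Let
$$
  S = \{(a,b,c) \in \ZZ^3 \mid
        a^2 - 2b^2 = 1,\ b > 0,\ 0 < c \leq a < 2c\}.
$$
The positive solutions of the equation are given by $a_n + b_n\sqrt2 =
(3 + 2\sqrt2)^n$.  Since $a_{n+1} > 2a_n$, a point of~$S$ is
determined by~$c$, so $S$ is an antichain.  For $n \geq 2$, set $m =
\lceil \log n \rceil$ and
$$
  x_n = (a_n, b_n, a_n - n) \in S, \quad
  y_n = x_n + (m,0,0), \quad
  z_n = x_n - (0,m,0).
$$
In the linear coordinates $(u,v,w) = (a - b\sqrt2,\, a - c,\, a)$,
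$$
  y_n = \bigl(m + o(1),\, n + m,\, a_n + m\bigr)
  \quad\text{and}\quad
  z_n = \bigl(m\sqrt2 + o(1),\, n,\, a_n\bigr).
$$
Along either sequence, $u \to +\infty$, while $v$ outgrows every power
of~$u$ and $w$ outgrows every power of~$v$.  A nonzero polynomial in
$u,v,w$ thus eventually has the same sign along both sequences, namely
that of its lexicographically leading coefficient for $w > v > u$.
Consequently, no finite family of semialgebraic sets separates $y_n$
from~$z_n$ once $n$ is large.  By \eqref{eq:separate}, no finite
encoding of~$M$ has fibers that are traces of semialgebraic sets.
\end{example}

\end{document}
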